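\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\AA{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\KK{{\mathcal K}}
\def\OO{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\aa{{\mathfrak a}}
\def\ii{{\mathbf i}}
\def\Rc{{\check R}}
\def\tr{\operatorname{tr}}
\def\Mat{\operatorname{Mat}}
\def\Hom{\operatorname{Hom}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Poisson Geometry and Quantization of Directed Networks on a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman, Shapiro and Vainshtein proved that Postnikov's boundary measurement map is Poisson for networks in a disk or an annulus. We prove this for every compact oriented surface with boundary. The spectral parameter becomes a local system of arbitrary rank, and the bracket on the target Grassmannian is given by twisted intersection numbers. When the Euler characteristic is negative, we show that, apart from a degenerate subfamily of brackets, local systems of bounded rank do not suffice and the Grassmannian is not Poisson homogeneous. We also quantize the boundary measurement map for all surfaces and all networks, using an R-matrix built from surface braids.
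\end{abstract}

\maketitle

\section{Introduction}

Postnikov \cite{P} parametrized cells in Grassmannians by the boundary measurements of weighted directed graphs in a disk, that is, by sums over paths between boundary vertices. Gekhtman, Shapiro and Vainshtein \cite{GSV1} found that certain quadratic Poisson brackets on the weights, defined vertex by vertex, descend to a family $\PP_{\alpha,\beta}$ of brackets on the Grassmannian that does not depend on the graph. In \cite{GSV2} they did the same for an annulus, where the measurements depend on a spectral parameter and the trigonometric R-matrix appears.

These theorems underlie the network approach to cluster integrable systems on a torus \cite{GSTV}, which is equivalent \cite{I} to the dimer approach of \cite{GK}. Arthamonov, Ovenhouse and Shapiro \cite{AOS} extended them to noncommuting weights, again in a disk or an annulus. Quantum R-matrix relations were obtained by Chekhov and Shapiro \cite{CS} for a disk, and by Chekhov \cite{Ch} for networks in an annulus that are glued from planar ones with separated sources and sinks. Boundary measurement matrices on an arbitrary surface were defined in \cite{FGPW} and studied in \cite{Ma}, but we know of no Poisson or quantum theorem for them.

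In this paper we remove the restriction on the surface, in both the classical and the quantum theory. The genus, the number of boundary circles, the positions of sources and sinks, and the directed cycles of the network are all arbitrary. To achieve this we sort paths by homotopy class or, equivalently, evaluate them in local systems of all ranks. We prove that this cannot be avoided: if the Euler characteristic is negative and $\alpha\ne\beta$, the brackets of measurements with commuting spectral parameters are not determined by these measurements. We do not address compatibility with a cluster structure, which is the other theme of \cite{GSV1}, and we quantize the Grassmannian only cell by cell.

Several ingredients come from earlier work. The operation of reconnecting two paths at their crossings goes back to Goldman \cite{Go} and Turaev \cite{T}; we use it in the form of the double bracket of Massuyeau and Turaev \cite{MT}. In \cite{AOS} such a bracket is the structure on the weights, whereas here it describes the target. Local systems were used as parameters of dimer models in \cite{DKS}, and realization of arbitrary measurements is a tool of \cite{GSV2}. Hecke algebras of surface braid groups appear in \cite{E,MS,HTY}, and we rely on the flatness theorem of \cite{E}. Our proof of the quantum relations is modelled on the proof that the inverse of a Manin matrix is a Manin matrix \cite{CFR}.

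Here is the plan of the paper.

Section~\ref{nets} defines networks and their measurements, and shows that every finite combination of homotopy classes is a measurement, see Lemma~\ref{realize}. In Section~\ref{poisson} we construct the unique bracket that makes all boundary measurement maps Poisson, see Theorem~\ref{main}. For a disk, this gives a short new proof of \cite[Theorems 3.2 and 3.3]{GSV1}. In Section~\ref{grass} we glue the brackets for different sets of sources into one bracket on a Grassmannian, see Theorem~\ref{grthm}. In Section~\ref{sharp} we show that no homotopy information can be discarded, see Theorem~\ref{sharpthm}, and that Poisson homogeneity fails on all surfaces other than a disk and an annulus, see Corollary~\ref{nohom}. In Section~\ref{quant} we attach an R-matrix to the surface, prove that it governs the quantum measurements of every network, see Theorem~\ref{qthm}, and obtain a flat quantization of the bracket, see Theorem~\ref{flat}.

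\section{Perfect networks on a surface and boundary measurements}\label{nets}

\subsection{Networks, paths and weights}
Fix a compact connected oriented surface $\Sigma$, a set $B=\{b_1,\dots,b_n\}\subset\partial\Sigma$, and a partition $[1,n]=I\sqcup J$ with $k=|I|\ge1$ and $m=|J|\ge1$.

A \emph{perfect network} $N$ is a finite directed graph $G$ embedded in $\Sigma$ with $G\cap\partial\Sigma=B$, subject to the following conditions. Each $b_i$, $i\in I$, is a \emph{source}, with a single outgoing edge. Each $b_j$, $j\in J$, is a \emph{sink}, with a single incoming edge. Each internal vertex is \emph{white} (one edge in, two out), \emph{black} (two in, one out), or \emph{bivalent} (one in, one out). Nothing is assumed about the faces. Inserting bivalent vertices, we may suppose that there are no loops, no two edges with the same pair of ends, and no edges between boundary vertices.

A \emph{passage} is a pair of edges $(e,e')$ such that $e$ enters the vertex that $e'$ leaves. Each passage has a weight $t_{ee'}$, and the weights are independent variables. The weight $t_P$ of a directed path $P$ is the product of the weights of its passages. Paths may repeat edges.

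At a trivalent vertex $v$ we label the edges $e_1,e_2,e_3$ clockwise, where $e_1$ is the incoming edge if $v$ is white and the outgoing edge if $v$ is black. The passages that use $e_2$ and $e_3$ have weights $t_{v2}$ and $t_{v3}$. For a traveller facing forward, $e_2$ is the left branch at a white vertex and the right branch at a black one.

We cut a ribbon neighbourhood of $G$ along one transversal segment $s_e$ for each edge $e$. For the edge at $b_i$ we take a small segment $s_i\subset\partial\Sigma$ around $b_i$. The pieces are disks $D_v$, one for each internal vertex.

\subsection{Boundary measurements}
Let $\Pi$ be the groupoid of homotopy classes of paths in $\Sigma$ with ends in $B$, composed from left to right. Put $\pi=\pi_1(\Sigma,b_1)$ and $R=\C\Pi\cong\Mat_n(\C\pi)$. Let $1_i\in R$ be the constant path at $b_i$, and let $1_I=\sum_{i\in I}1_i$. The space
\[
V=V_I=1_IR\,1_J
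\]
has as a basis the classes of paths from sources to sinks. The \emph{boundary measurement} of $N$ is
\[
M_N=\sum_P t_P\,[P]\in V[[t]],
\]
where $P$ runs over the directed paths from sources to sinks.

A local system $\rho$ of finite rank on $\Sigma$ is the same thing as a finite-dimensional right $R$-module $\rho_B=\bigoplus\rho_i$, where $\rho_i$ is the fibre at $b_i$. For $x\in\rho_B$ and $\xi\in\rho_B^*$, the function $M\mapsto\la x|M|\xi\ra=\la xM,\xi\ra$ is a \emph{matrix coefficient}. On $V$ we take $x\in\rho_I$ and $\xi\in\rho_J^*$. Matrix coefficients separate the elements of $R$, because the free group $\pi$ is residually finite.

Let $T_\rho$ be the matrix, with blocks indexed by pairs of edges, whose $(e,e')$-block is $t_{ee'}$ times the parallel transport from $e$ to $e'$. Then $\la x|M_N|\xi\ra$ is a matrix element of $(1-T_\rho)^{-1}$, hence a rational function of the weights. Local systems of rank one play the role of commuting spectral parameters.

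By a polynomial of degree $d$ on $V$ we mean a function $M\mapsto F(M^{\otimes d})$ with $F\in(V^{\otimes d})^*$. Polynomials form a graded algebra $\PP=\bigoplus\PP_d$. We denote by $\OO_I\subset\PP$ the subalgebra generated by matrix coefficients. Evaluation at $M_N$ is a homomorphism $M_N^*\colon\PP\to\C[[t]]$, and it takes $\OO_I$ to rational functions.

\begin{lemma}\label{realize}
Let $\gamma_1,\dots,\gamma_r$ be classes of paths from sources to sinks, not necessarily distinct, such that every point of $B$ is an end of one of them. There are a network $N$ and a substitution of $\pm1,z_1,\dots,z_r$ for its weights under which $M_N$ becomes $\sum_s\pm z_s^{n_s}\gamma_s$ with $n_s\ge1$, and every $\det(1-T_\rho)$ becomes $1$.

Consequently, a polynomial killed by all homomorphisms $M_N^*$ is zero.
\end{lemma}

\begin{proof}
Draw the $\gamma_s$ as curves in general position. Join them to the sources by trees of white vertices and to the sinks by trees of black vertices. Replace each double point by two parallel strands with three rungs of alternating directions, each leading from a white vertex to a black one. Give the rungs weights $-1,1,-1$. The transfer matrix of this acyclic ladder is
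\[
\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1&1\end{pmatrix}=
\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
so the ladder acts as a crossing, up to a sign. On each arc of $\gamma_s$ between ladders or trees put a bivalent vertex of weight $z_s$. Set all other weights equal to $1$.

Only finitely many paths have a given degree in $z$, so the substitution makes sense in power series, and it gives the stated value of $M_N$. Eliminating the edges inside the ladders from $1-T_\rho$ is a Schur complement with respect to a unipotent block. What remains is again unipotent, since the curves are not closed. Hence the determinant is $1$.

A polynomial killed by this $M_N^*$ vanishes on the span of the $\gamma_s$. Every element of $V$ lies in such a span.
\end{proof}

\section{Poisson structures on the space of weights and induced Poisson structures on $V$}\label{poisson}

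\subsection{Poisson structures on the space of weights}
Fix $\alpha,\beta\in\C$ and put
\begin{equation}\label{wbr}
\{t_{v2},t_{v3}\}=\begin{cases}\alpha\,t_{v2}t_{v3}&\text{if $v$ is white},\\ \beta\,t_{v2}t_{v3}&\text{if $v$ is black}.\end{cases}
\end{equation}
All other pairs of weights commute.

\begin{remark}\label{compare}
In \cite{GSV1} weights are attached to flags (half-edges), and the brackets have six parameters. The weight of a passage is the product of the weights of its two flags; the weight of a boundary flag can be placed at an extra bivalent vertex. The six-parameter family then maps to \eqref{wbr} with $\alpha=\alpha_{23}+\alpha_{13}-\alpha_{12}$ and $\beta=\beta_{23}+\beta_{13}-\beta_{12}$.

The Grassmannian measurement matrices of \cite{P,GSV1,FGPW} also contain signs defined through rotation numbers. By \cite[Section 3]{Ma}, on any surface these signs can be produced by changing the signs of some edge weights. Such a change preserves \eqref{wbr}, so we omit them.
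\end{remark}

\subsection{Intersection numbers and currents}
Let $L$ be a local system. A class in $H_1(\Sigma,B;L)$ is a sum of paths carrying flat sections of $L$. The groupoid $\Pi$ is free, and for any set of free generators $\gamma$,
\begin{equation}\label{hom}
H_1(\Sigma,B;L)=\bigoplus_\gamma\{\text{flat sections of $L$ along $\gamma$}\}.
\end{equation}

For $u\in H_1(\Sigma,B;L)$ and $u'\in H_1(\Sigma,B;L^*)$ we define $u\cdot u'$ as follows. At each point of $B$, displace the ends of $u'$ slightly along $\partial\Sigma$ to one of the two sides. Sum the pairings of the two sections over all crossings, with the sign $\varepsilon=+1$ where $u'$ crosses $u$ from left to right and $\varepsilon=-1$ otherwise. Finally, take the mean over all choices of sides. Clearly $u\cdot u'=-u'\cdot u$.

\begin{lemma}\label{local}
If $u=\sum u_ee$ and $u'=\sum u'_ee$ are relative cycles on $G$, then
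\[
u\cdot u'=\frac12\sum_{v}\bigl(\la u_{e_2},u'_{e_3}\ra-\la u_{e_3},u'_{e_2}\ra\bigr),
\]
where $v$ runs over the trivalent vertices and the sections are evaluated at $v$.
\end{lemma}

\begin{proof}
Move $u'$ so that it meets each $s_e$ slightly to one side of $G$, and average over the choices. In $D_v$, with $v$ trivalent, each cycle is a sum of two chords, which join $s_{e_1}$ to $s_{e_2}$ and to $s_{e_3}$. Two chords with the same ends have mean intersection number $0$; this also disposes of bivalent vertices. The chord of $u$ through $e_2$ and the chord of $u'$ through $e_3$ cross for exactly one of the two choices on $s_{e_1}$, and the crossing is positive. The remaining pair contributes $-\frac12$ in the same way.
\end{proof}

Let $\rho,\tau$ be local systems, $x\in\rho_B$ and $\eta\in\tau_B^*$. For a path $\gamma$ from $b_i$ to $b_j$, transport $x_i$ forward and $\eta_j$ backward along $\gamma$. Their tensor product defines the \emph{current}
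\[
[x|\gamma|\eta]\in H_1(\Sigma,B;\rho\otimes\tau^*),
\]
which we extend linearly to $R$. It obeys the rule
\begin{equation}\label{leib}
[x|MM'|\eta]=[x|M|M'\eta]+[xM|M'|\eta].
\end{equation}
When $\tau=\rho$, contraction of the coefficients gives a class $\tr[x|M|\eta]\in H_1(\Sigma,B;\C)$.

The coordinates of a current are matrix coefficients. To see this, let $\theta$ assign to each free generator $\gamma$, going from $b_i$ to $b_j$, a linear map $\theta(\gamma)\colon\rho_i\to\tau_j$. By \eqref{hom}, the space of all such $\theta$ is dual to $H_1(\Sigma,B;\rho\otimes\tau^*)$. There is a unique local system $\rho_\theta$ on $\rho_B\oplus\tau_B$ in which the generators act by
\[
(x,y)\gamma=(x\gamma,\;x\theta(\gamma)+y\gamma).
\]
The same formula defines $\theta(M)$ for all $M\in R$, and
\begin{equation}\label{ext}
\la[x|M|\eta],\theta\ra=\la x\theta(M),\eta\ra,
\end{equation}
because the two sides agree on generators and obey \eqref{leib}.

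\subsection{Induced Poisson structures on $V$}
For paths $\gamma,\delta$ from sources to sinks, in general position, put
\[
\Omega(\gamma,\delta)=\sum_{a\in\gamma\cap\delta}\varepsilon_a\bigl((\beta-\alpha)\,\gamma_{<a}\delta_{>a}\otimes\delta_{<a}\gamma_{>a}+(\alpha+\beta)\,\gamma\otimes\delta\bigr)\in V\otimes V.
\]
Here $\gamma_{<a}$ and $\gamma_{>a}$ are the parts of $\gamma$ before and after $a$, and we average over displacements of the ends of $\delta$ as above. Extend $\Omega$ bilinearly. If $f=\la x|\cdot|\xi\ra$ and $f'=\la y|\cdot|\eta\ra$ are matrix coefficients of $\rho$ and $\tau$, then, crossing by crossing,
\begin{equation}\label{omega}
\begin{split}
(f\otimes f')\,\Omega(M,M')={}&(\beta-\alpha)\,[x|M|\eta]\cdot[y|M'|\xi]\\
&+(\alpha+\beta)\,\tr[x|M|\xi]\cdot\tr[y|M'|\eta].
\end{split}
\end{equation}
Since matrix coefficients separate $V$, it follows that $\Omega$ depends only on homotopy classes and that the tensor $\Omega(M,M)$ is skew.

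\begin{theorem}\label{main}
There is a unique Poisson bracket on $\PP$ such that $M_N^*$ is a Poisson homomorphism for every perfect network $N$ on $\Sigma$ with source set $I$. It is given by
\begin{equation}\label{br}
\{F,F'\}_I(M)=(dF_M\otimes dF'_M)\,\Omega(M,M).
\end{equation}
The algebra $\OO_I$ is a Poisson subalgebra, and
\begin{equation}\label{formula}
\begin{split}
\{\la x|M|\xi\ra,\la y|M|\eta\ra\}_I={}&(\beta-\alpha)\,[x|M|\eta]\cdot[y|M|\xi]\\
&+(\alpha+\beta)\,\tr[x|M|\xi]\cdot\tr[y|M|\eta].
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
We first prove \eqref{formula} for $M=M_N$, with the bracket \eqref{wbr} on the left.

For an edge $e$, let $x_e$ be the sum, over all paths $P$ that start at a source and end with $e$, of $t_P$ times the transport of $x$ along $P$. Let $\xi_e$ be the analogous sum of backward transports of $\xi$, over the paths that start with $e$ and end at a sink. Define $y_e$ and $\eta_e$ in the same way. Cutting a path at each occurrence of an edge, or of a passage, we get
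\[
[x|M_N|\eta]=\sum_e(x_e\otimes\eta_e)\,e,\qquad
\frac{\partial\la x|M_N|\xi\ra}{\partial t_{ee'}}=\la x_e,\xi_{e'}\ra.
\]

At a trivalent vertex $v$, write $x_c$ for the value of $x_{e_c}$, and similarly for $y,\xi,\eta$. For $c=2,3$ we have
\begin{equation}\label{vert}
\begin{aligned}
x_c&=t_{vc}\,x_1,& y_c&=t_{vc}\,y_1&&\text{if $v$ is white},\\
\xi_c&=t_{vc}\,\xi_1,& \eta_c&=t_{vc}\,\eta_1&&\text{if $v$ is black}.
\end{aligned}
\end{equation}
In both cases $t_{vc}\,\partial\la x|M_N|\xi\ra/\partial t_{vc}=\la x_c,\xi_c\ra$. Put
\[
Q_v=\la x_2,\xi_2\ra\la y_3,\eta_3\ra-\la x_3,\xi_3\ra\la y_2,\eta_2\ra,
\]
and let $Q_\circ$ and $Q_\bullet$ be the sums of $Q_v$ over the white and the black vertices. The left side of \eqref{formula} is then $\alpha Q_\circ+\beta Q_\bullet$.

By Lemma~\ref{local}, $\tr[x|M_N|\xi]\cdot\tr[y|M_N|\eta]=\frac12(Q_\circ+Q_\bullet)$, and
\[
[x|M_N|\eta]\cdot[y|M_N|\xi]=\frac12\sum_v\bigl(\la x_2,\xi_3\ra\la y_3,\eta_2\ra-\la x_3,\xi_2\ra\la y_2,\eta_3\ra\bigr).
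\]
At a white vertex, \eqref{vert} gives $x_2\otimes y_3=x_3\otimes y_2$, so the summand equals $-Q_v$. At a black vertex it gives $\xi_2\otimes\eta_3=\xi_3\otimes\eta_2$, so the summand equals $Q_v$. Hence the right side of \eqref{formula} is
\[
\tfrac12(\beta-\alpha)(Q_\bullet-Q_\circ)+\tfrac12(\alpha+\beta)(Q_\circ+Q_\bullet)=\alpha Q_\circ+\beta Q_\bullet,
\]
as required.

Write $M_N=\sum M_\gamma\gamma$. Compare the coefficients of each monomial in $t$ and use that matrix coefficients separate $V$. By \eqref{omega}, this gives
\[
\sum_{\gamma,\delta}\{M_\gamma,M_\delta\}\,\gamma\otimes\delta=\Omega(M_N,M_N).
\]
By the chain rule, every $M_N^*$ takes the skew biderivation \eqref{br} to the bracket \eqref{wbr}. So every $M_N^*$ kills the Jacobi expression of any three polynomials, and this expression is zero by Lemma~\ref{realize}. The same lemma gives uniqueness. Finally, \eqref{formula} follows from \eqref{omega}, and its right side lies in $\OO_I$ by \eqref{ext}.
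\end{proof}

\begin{example}
For a disk, $V=\Mat_{k,m}$, with a basis of chords $\gamma_{ij}$. In the notation of \cite{GSV1},
\[
\gamma_{ij}\cdot\gamma_{i'j'}=s_\times(i,j,i',j'),\qquad \gamma_{ij'}\cdot\gamma_{i'j}=-s_=(i,j,i',j').
\]
Thus \eqref{formula} becomes the bracket $(\alpha-\beta)s_=M_{ij'}M_{i'j}+(\alpha+\beta)s_\times M_{ij}M_{i'j'}$ found there.

For an annulus, let $\rho,\tau$ have rank one and monodromies $\lambda\ne\mu$. Then $H_1(\Sigma;\rho\otimes\tau^*)=0$. So $[x|M|\eta]$ is determined by its boundary, which involves only the values of $M$ at $\lambda$ and $\mu$. Recovering it requires division by $\lambda-\mu$, which accounts for the pole of the R-matrix in \cite{GSV2}. If $\chi(\Sigma)<0$, this homology group never vanishes.
\end{example}

\section{Grassmannian boundary measurement map and induced Poisson structures on $G_k(\Sigma)$}\label{grass}

\subsection{The Grassmannian of a surface}
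Let $A$ be a nonzero finite-dimensional quotient algebra of $R$. Let $G_k(A)$ be the set of left ideals $A1_Ig$, where $g$ runs over the group of units $A^\times$. It depends only on $k$, since all idempotents $1_I$ with $|I|=k$ are conjugate. It is an orbit of the connected group $A^\times$ in an ordinary Grassmannian, hence a smooth irreducible variety.

Units lift along surjections $A'\to A$, so these varieties form an inverse system with surjective maps. Denote its limit by $G_k(\Sigma)$, and the union of the function fields of all $G_k(A)$ by $\KK$. For a disk, $G_k(\Sigma)$ is the usual Grassmannian $G_k(n)$. In general, a point $X\in G_k(\Sigma)$ assigns to each local system $\rho$ a subspace $X(\rho)=\rho_BX\subset\rho_B$, of dimension $k$ times the rank.

The elements $g$ with $1_Ig1_I$ invertible in $1_IA1_I$ give an open dense \emph{cell} in $G_k(A)$. It consists of the ideals $A(1_I+M)$ with $M\in1_IA1_J$. As $A$ varies, the regular functions on these cells make up $\OO_I$. Hence $\KK$ is the field of fractions of $\OO_I$, for every $I$. The \emph{Grassmannian boundary measurement map} $X_N$ is the compatible family of rational maps $t\mapsto A(1_I+M_N)$.

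We call a bracket on $\KK$ \emph{regular} if for each $A$ there is $A'\to A$ with the following property: the bracket of two functions regular on an open set of $G_k(A)$ is regular on its preimage in $G_k(A')$.

\subsection{Induced Poisson structures on $G_k(\Sigma)$}
Let $x\in X(\rho)$ and $\eta\in X(\tau)^\perp\subset\tau_B^*$. Write $X=A1_Ig$, with $A$ so large that all $\rho_\theta$ are $A$-modules, and write $x=x_0g$ with $x_0\in\rho_I$. The vectors $z\in\tau_B$ such that $(x,z)\in X(\rho_\theta)$ form the coset $x_0\theta(g)+X(\tau)$. Therefore $\theta\mapsto\la z,\eta\ra$ is a well defined linear form, that is, a class
\[
[x|\eta]_X\in H_1(\Sigma,B;\rho\otimes\tau^*).
\]
It depends only on $X$, $x$ and $\eta$. In particular, it does not depend on $I$.

Recall that $X(\rho)\otimes X(\rho)^\perp$ is the cotangent space at $X(\rho)$ to the Grassmannian of $\rho_B$.

\begin{theorem}\label{grthm}
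{\rm(i)} There is a unique regular Poisson bracket $\PP_{\alpha,\beta}$ on $G_k(\Sigma)$ such that $X_N$ is Poisson for every perfect network on $\Sigma$ with $k$ sources, wherever in $B$ they are placed. On covectors $x\otimes\xi\in X(\rho)\otimes X(\rho)^\perp$ and $y\otimes\eta\in X(\tau)\otimes X(\tau)^\perp$ its bivector takes the value
\begin{equation}\label{grbr}
(\beta-\alpha)\,[x|\eta]_X\cdot[y|\xi]_X+(\alpha+\beta)\,\tr[x|\xi]_X\cdot\tr[y|\eta]_X.
\end{equation}

{\rm(ii)} For every $I$ with $|I|=k$, the restriction of $\PP_{\alpha,\beta}$ to $\OO_I$ is $\{\cdot,\cdot\}_I$.
\end{theorem}

\begin{proof}
Let $X$ be the point of the $I$-cell given by $M$. The vectors of $X(\rho)$ are $\hat x=x(1_I+M)$ with $x\in\rho_I$. The covectors of $X(\rho)^\perp$ are $\hat\xi=(1_J-M)\xi$ with $\xi\in\rho_J^*$. The differential of the function $\la x|M|\xi\ra$ at $X$ is $\hat x\otimes\hat\xi$. Taking $g=1+M$ above, we get $z=x\theta(M)\in\tau_J$, and so $[\hat x|\hat\eta]_X=[x|M|\eta]$ by \eqref{ext}.

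Thus on the $I$-cell, \eqref{grbr} is exactly \eqref{formula}. Since \eqref{grbr} does not involve $I$, the Poisson brackets $\{\cdot,\cdot\}_I$ have a common extension to $\KK$. Every $X_N$ is Poisson for it by Theorem~\ref{main}.

To prove regularity, let $\rho=\tau$ be the regular representation of $A$, so that $X\mapsto X(\rho)$ is the defining embedding of $G_k(A)$. Let $A'$ be a quotient over which all $\rho_\theta$ are modules. The expression \eqref{grbr} is regular in $g\in(A')^\times$, and hence on $G_k(A')$. It is a bivector tangent to $G_k(A)$ over the dense cell, and therefore everywhere.

A regular bracket preserves $\OO_I$, so uniqueness follows from Lemma~\ref{realize}.
\end{proof}

For a disk, Theorem~\ref{grthm} is \cite[Theorem 4.3]{GSV1}.

\section{Spectral parameters and Poisson homogeneity}\label{sharp}

\subsection{Sufficient classes of local systems}
Formula \eqref{formula} expresses a bracket of measurements in $\rho$ and $\tau$ through measurements in the larger local systems $\rho_\theta$. We now show that such growth is unavoidable.

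Let $\CC$ be a nonempty class of nonzero local systems, and let $\aa\subsetneq R$ be their common annihilator. Call numerical weights \emph{regular} if $\det(1-T_\rho)\ne0$ for all local systems $\rho$. Say that $\CC$ is \emph{sufficient} if, whenever two networks with regular weights give the same values to all matrix coefficients of members of $\CC$, they also give the same values to all brackets of these coefficients. Any network-independent bracket on the measurements in $\CC$ requires at least this much.

\begin{theorem}\label{sharpthm}
Let $\alpha\ne\beta$, and assume one of the following:
\begin{itemize}
\item[(a)] $\CC$ is stable under tensoring with local systems of rank one;
\item[(b)] $k,m\ge2$, and every boundary circle meets $B$.
\end{itemize}
If $\CC$ is sufficient, then $\aa=0$; that is, the members of $\CC$ separate all elements of $R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{realize}, every element of $V$ is the measurement of a network with regular weights. Apply this to $M$ and $M+zW$, where $M\in V$, $W\in\aa\cap V$ and $z\in\C$. Sufficiency and Theorem~\ref{main} give, in the first order in $z$,
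\begin{equation}\label{descend}
(f\otimes f')\bigl(\Omega(W,M)+\Omega(M,W)\bigr)=0
\end{equation}
for all matrix coefficients $f,f'$ of members of $\CC$. The theorem now follows from the next two lemmas.
\end{proof}

\begin{lemma}\label{curzero}
Let $\alpha\ne\beta$, and assume {\rm(a)} or {\rm(b)}. If \eqref{descend} holds, then $[x|W|\eta]=0$ for all $W\in\aa$, all $\rho,\tau\in\CC$, and all $x\in\rho_B$, $\eta\in\tau_B^*$.
\end{lemma}

\begin{proof}
Put $L=\rho\otimes\tau^*$. Since $W$ kills $\rho$ and $\tau$, the current $[x|W|\eta]$ has zero boundary. So it lies in $H_1(\Sigma;L)\subset H_1(\Sigma,B;L)$. Moreover, by \eqref{leib},
\begin{equation}\label{move}
[x|\gamma W\delta|\eta]=[x\gamma|W|\delta\eta].
\end{equation}
Hence the span $U$ of the currents with $W\in1_i\aa1_j$ does not depend on $i$ and $j$. We have to show that $U=0$.

We use the following criterion. Let $B'\subset B$, and suppose that the monodromy of $L^*$ has no eigenvalue $1$ on any boundary circle that misses $B'$. Then $H_0(\partial\Sigma,B';L^*)=0$, so $H_1(\Sigma,B';L^*)$ maps onto $H_1(\Sigma,\partial\Sigma;L^*)$. By Poincar\'e--Lefschetz duality, a class in $H_1(\Sigma;L)$ that is orthogonal to $H_1(\Sigma,B';L^*)$ is zero.

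Assume (b). Let $M$ be a path from a source $b_{i'}$ to a sink $b_{j'}$. Choose $i\in I\setminus\{i'\}$ and $j\in J\setminus\{j'\}$. Take $W\in1_i\aa1_j$, and take $x\in\rho_i$, $\xi\in\rho_{j'}^*$, $y\in\tau_{i'}$, $\eta\in\tau_j^*$. When we expand \eqref{descend} by \eqref{omega}, three of the four terms vanish because the ends do not match. What remains is $[x|W|\eta]\cdot[y|M|\xi]=0$. The free generators of $\Pi$ can be chosen to run from sources to sinks, so by \eqref{hom} the currents $[y|M|\xi]$ span $H_1(\Sigma,B;L^*)$. The criterion with $B'=B$ gives $U=0$.

Assume (a). If $\Sigma$ is a disk, then $R$ is simple and $\aa=0$. Otherwise fix $i\in I$, $j\in J$, and a loop $\gamma$ at $b_i$ that is nonzero in $H_1(\Sigma;\Z)$. Let $W\in1_i\aa1_j$ and $M\in1_iR1_j$.

Tensoring with characters shows that $\aa$ is graded by $H_1(\Sigma,B;\Z)$. Therefore $\tr[x|W|\xi]=0$ and $\tr[y|W|\eta]=0$, and \eqref{descend} reads
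\[
[x|W|\eta]\cdot[y|M|\xi]+[x|M|\eta]\cdot[y|W|\xi]=0.
\]
For fixed $\xi,\eta$, regard the two terms as linear forms $E$ and $-E$ of $x\otimes y\in\rho_i\otimes\tau_i$. Replacing $W$ by $\gamma W$ and using \eqref{move}, we get
\[
E(x\gamma\otimes y-x\otimes y\gamma)=0.
\]

Now replace $\rho$ by its tensor product with a generic character. Then $\rho(\gamma)\otimes1-1\otimes\tau(\gamma)$ is invertible, so $E=0$. The criterion applies with $B'=\{b_i,b_j\}$, because a boundary circle that misses $B'$ is not the only boundary circle, and so is nonzero in homology. As before, the currents $[y|M|\xi]$ span $H_1(\Sigma,B';L^*)$, and we conclude that $[x|W|\eta]=0$. The coordinates \eqref{hom} of this current are Laurent polynomials in the character. So they vanish for the trivial character as well.
\end{proof}

The next lemma is a form of a theorem of Lewin \cite{L}. We give a direct proof.

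\begin{lemma}\label{lewin}
If $[x|W|\eta]=0$ for all $W\in\aa$, all $\rho,\tau\in\CC$ and all $x,\eta$, then $\aa=0$.
\end{lemma}

\begin{proof}
Suppose that $\aa\ne0$. Then $\aa_1=1_1\aa1_1$ is a nonzero proper ideal of $\C\pi$. Put $A=\C\pi/\aa_1$. Choose free generators of $\pi$, and order the reduced words by length and then lexicographically. Take a nonzero $W\in\aa_1$ whose greatest word $u$ is as small as possible. The words smaller than $u$ are linearly independent in $A$. Also $u\ne1$. After inverting a generator if necessary, we may write $u=gu'$ as a reduced word, with $g$ a generator.

For a reduced word $w$ put
\[
\partial w=\sum_{w=w_1gw_2}w_1\otimes w_2-\sum_{w=w_1g^{-1}w_2}w_1g^{-1}\otimes g^{-1}w_2.
\]
The $g$-component of $[x|W|\eta]$ in \eqref{hom} is obtained by applying the two factors of $\partial W$ to $x$ and $\eta$. The matrix coefficients of members of $\CC$ separate $A$, so the hypothesis gives $\partial W=0$ in $A\otimes A$.

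Every second factor in $\partial W$ is a suffix of a word $w\le u$. It differs from $u$, because $u$ does not begin with $g^{-1}$. Hence the second factors are independent in $A$, and the terms with second factor $u'$ must cancel among themselves. Their first factors are prefixes of words $w\le u$. Such a factor could equal $u$ only if $u'=g^{-1}$, which is impossible. So these first factors are independent too. But the first factor $1$ occurs exactly once among them, for $w=u$. This is a contradiction.
\end{proof}

\begin{corollary}\label{rank}
The local systems of rank one are sufficient if and only if $\alpha=\beta$ or $\Sigma$ is a disk or an annulus. In all other cases there is no $r$ for which the local systems of rank at most $r$ are sufficient.
\end{corollary}

\begin{proof}
If $\alpha=\beta$, only the second term of \eqref{formula} remains. In rank one it involves only first derivatives of the measurements with respect to the local system. If $\Sigma$ is a disk or an annulus, then $\pi$ is cyclic. Any measurement is then obtained from those of rank one by substituting a matrix for the monodromy.

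Otherwise $\pi$ has two distinct free generators $g,g'$. The elements $g^cg'$, $1\le c\le r^2+1$, generate a free monoid. So the alternating sum of their products in all orders is a nonzero element of $\C\pi$. It vanishes in every representation of dimension at most $r$, and Theorem~\ref{sharpthm}(a) applies.
\end{proof}

In the same way, under (b) and for $\alpha\ne\beta$, a class whose members all factor through one proper quotient of $\pi$ is never sufficient. This applies to the matrices of \cite{FGPW,Ma}, which use the trivial local system only, whenever $\Sigma$ is not a disk.

\subsection{Failure of homogeneity}
The group $\varprojlim A^\times$ acts on $G_k(\Sigma)$. For a disk this is the action of $GL_n$, and it is Poisson for a suitable Sklyanin bracket \cite[Theorem 4.8]{GSV1}.

\begin{corollary}\label{nohom}
If $\chi(\Sigma)<0$ and $\alpha\ne\beta$, then no bivector field on $\varprojlim A^\times$ makes its action on $(G_k(\Sigma),\PP_{\alpha,\beta})$ Poisson.
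\end{corollary}

\begin{proof}
Suppose that the action is Poisson, and fix a group element $g$. The difference between the bivector at $Xg$ and the translate of the bivector at $X$ is the image of the group's bivector at $g$ under the orbit map of $X$. Its projection to $G_k(A)$ therefore depends only on the image of $X$ in $G_k(A)$.

For $M\in V$, the unit $g=1+M$ acts on the $I$-cell by $W\mapsto W+M$. The difference at the point $W$ is $\Omega(W,M)+\Omega(M,W)+\Omega(M,M)$. Let $A$ be the image of $R$ in the endomorphisms of $\rho\oplus\tau$, and compare the points $W\in\aa\cap V$ and $0$. We obtain \eqref{descend} for any class $\CC$. For the class of local systems of rank one, Lemmas~\ref{curzero} and~\ref{lewin} then give $\aa=0$. This is false, since $\pi$ is not abelian.
\end{proof}

\section{Quantization of the boundary measurement map}\label{quant}

\subsection{Surface braids and the R-matrix}
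Let $\Lambda=\Z[p^{\pm1},q^{\pm1}]$. In this section $V$ denotes the free $\Lambda$-module on the classes of paths from sources to sinks, and $V_i=1_iV$.

A \emph{braid} is a homotopy class of motions of a finite set of unlabelled points in $\Sigma$ without collisions. Braids are composed from left to right. We write $\sigma$ for any clockwise half twist of two points, and we impose the Hecke relation
\begin{equation}\label{hecke}
(\sigma-q)(\sigma+p)=0.
\end{equation}

For a finite set $S\subset\Sigma$, consider the braids that start at $S$ and end in $\bigcup_{j\in J}s_j$, the ends being free to slide in these segments. Let $H(S)$ be their $\Lambda$-span modulo \eqref{hecke}, inserted at any moment, and modulo the relations
\begin{equation}\label{sink}
\kappa\sigma=q\kappa,
\end{equation}
where $\sigma$ exchanges two neighbouring ends of the braid $\kappa$ on one segment $s_j$.

A braid of two points in a disk is determined by the total rotation of the segment that joins them. We use this through the following rule, in which ``left'' and ``right'' refer to the direction of travel:
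\begin{itemize}
\item[$(*)$] If two points stand side by side and one of them moves ahead, the segment makes a quarter turn. The same happens if one point comes from behind and stops beside the other. The turn is clockwise if the moving point is on the left, and counterclockwise if it is on the right.
\end{itemize}
Thus a departure from the left is $\sigma$ followed by a departure from the right. An arrival on the left is an arrival on the right followed by $\sigma$.

Given $\ii=(i_1,\dots,i_d)\in I^d$, let $S$ have as many points on $s_i$ as there are occurrences of $i$ in $\ii$. Define
\[
\Theta_\ii\colon V_{i_1}\otimes\dots\otimes V_{i_d}\to H(S)
\]
on $\gamma_1\otimes\dots\otimes\gamma_d$ by moving the points one at a time. At step $c$, the leftmost point still waiting on $s_{i_c}$ travels along $\gamma_c$ through the interior of $\Sigma$, and stops to the right of all earlier arrivals. The points at rest lie on $\partial\Sigma$, so the braid depends only on the homotopy classes $\gamma_c$.

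\begin{lemma}\label{basis}
The map $\Theta_\ii$ is an isomorphism.
\end{lemma}

\begin{proof}
The module $H(S)$ is a direct sum over the ways to distribute the ends among the sinks. Fix one distribution, and a final configuration $S'$ that represents it. Let $\tilde H$ be the span of the braids from $S$ to $S'$ modulo \eqref{hecke} only. Call a braid \emph{sequential} if its points move one at a time, in the order used for $\Theta_\ii$. Such a braid is determined by a bijection $S\to S'$ and the homotopy classes of its strands. We claim that the sequential braids form a basis of $\tilde H$.

To see that they span, represent a braid by $d$ curves in general position and by the times at which the points pass each place on their curves. Interpolate these times linearly to those of a sequential braid. Generically, the braid changes only when two different points reach a double point at the same time, and this happens finitely often. The braids before and after such a change are $\kappa\sigma^{\pm1}\kappa'$, where $\kappa\kappa'$ is represented by the curves with that double point smoothed. Since $\sigma-pq\sigma^{-1}=q-p$, induction on the number of double points proves spanning.

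For independence we use Etingof's theorem \cite[Section 3]{E}: if a finite group acts on a connected complex manifold $Y$ with $\pi_2(Y)\otimes\mathbb Q=0$, then its Hecke algebra is a flat formal deformation of the group algebra of the orbifold fundamental group. Take $Y=(\operatorname{int}\Sigma)^d$, with any complex structure on the surface and with the action of the symmetric group $\mathfrak S_d$. Here $\pi_2(Y)=0$. The Hecke algebra is the completed quotient by \eqref{hecke} of the group algebra of the surface braid group over $\C[[h_1,h_2]]$, with $p=e^{h_1}$ and $q=e^{h_2}$. By the theorem, it is topologically free, with reduction $\C[\pi^d\rtimes\mathfrak S_d]$.

After composition with a fixed braid from $S'$ to $S$, the sequential braids reduce to distinct elements of $\pi^d\rtimes\mathfrak S_d$. So they are independent over $\C[[h_1,h_2]]$, and hence over its subring $\Lambda$. This proves the claim.

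Call a sequential braid \emph{sorted} if on each $s_j$ the points arrive from left to right. If two neighbouring ends of a sequential braid $\kappa$ arrive in this order, then by $(*)$ the braid $\kappa\sigma$ is the sequential braid with these two ends exchanged. Let $\mathcal H$ be the tensor product of the Iwahori--Hecke algebras generated by the half twists on the segments $s_j$. Multiplying the sorted braids by the standard basis of $\mathcal H$, we therefore get every sequential braid exactly once. Hence $\tilde H$ is a free right $\mathcal H$-module on the sorted braids. Its quotient by \eqref{sink} is then a free $\Lambda$-module on them, and the sorted braids are exactly the images of the basis under $\Theta_\ii$.
\end{proof}

Define the \emph{R-matrix} $\Rc\colon V\otimes V\to V\otimes V$ by
\[
\Rc|_{V_i\otimes V_{i'}}=\begin{cases}\Theta_{i'i}^{-1}\,\Theta_{ii'}&\text{if $i\ne i'$},\\
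q^{-1}\,\Theta_{ii}^{-1}\,\sigma\,\Theta_{ii}&\text{if $i=i'$},\end{cases}
\]
where $\sigma$ is the half twist of the two starting points. It depends only on $\Sigma$, $B$ and $I$, and the proof of Lemma~\ref{basis} computes each $\Rc(\gamma\otimes\delta)$ in finitely many steps. At $p=q=1$ a braid remembers only the homotopy classes of its strands, so $\Rc$ becomes the flip. Let $\Rc_c$ denote $\Rc$ acting on the factors $c$ and $c+1$ of $V^{\otimes d}$.

\begin{lemma}\label{ybe}
Let $\ii'$ be obtained from $\ii$ by transposing $i_c$ and $i_{c+1}$. Then $\Theta_{\ii'}\Rc_c=\Theta_\ii$ if $i_c\ne i_{c+1}$. Otherwise $\Theta_{\ii}\Rc_c=q^{-1}\sigma\Theta_\ii$, where $\sigma$ exchanges the points that start at steps $c$ and $c+1$. Consequently,
\[
\Rc_1\Rc_2\Rc_1=\Rc_2\Rc_1\Rc_2.
\]
\end{lemma}

\begin{proof}
Fix all paths except $\gamma_c$ and $\gamma_{c+1}$, and replace steps $c$ and $c+1$ by an arbitrary motion of the two points concerned. This defines a linear map from the two-point module to $H(S)$. Indeed, a half twist of two neighbouring points on the boundary can be performed away from all other paths, so it commutes with the other steps and \eqref{sink} is respected. Applying this map to the definition of $\Rc$ gives the first two statements.

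Now transport the last identity to $H(S)$ by the maps $\Theta$. If $i_1,i_2,i_3$ are distinct, both sides become the identity. If exactly two are equal, both sides become $q^{-1}\sigma$. If all are equal, we get the braid relation for half twists.
\end{proof}

\subsection{Quantum boundary measurements}
Replace \eqref{wbr} by the relations
\begin{equation}\label{qw}
t_{v2}t_{v3}=\begin{cases}p\,t_{v3}t_{v2}&\text{if $v$ is white},\\ q\,t_{v3}t_{v2}&\text{if $v$ is black},\end{cases}
\end{equation}
all other pairs of weights commuting. Let $\Lambda_N$ be the resulting algebra of formal power series over $\Lambda$. Define $t_P\in\Lambda_N$ by multiplying the weights in the order in which $P$ meets them. As before, put $M_N=\sum_Pt_P[P]=\sum_\gamma M_\gamma\gamma$, and let $M_N\otimes M_N=\sum M_\gamma M_\delta\,\gamma\otimes\delta$.

\begin{theorem}\label{qthm}
For every perfect network $N$ on $\Sigma$,
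\[
\Rc\,(M_N\otimes M_N)=M_N\otimes M_N.
\]
\end{theorem}

\begin{proof}
On each segment $s_e$ mark a left point $e^L$ and a right point $e^R$. We let two particles walk on $G$. Particle 1 rests only at left points, and particle 2 only at right points. A step along a passage at $v$ goes through the interior of $D_v$.

Consider families $\varphi=(\varphi(e,f))$, indexed by ordered pairs of edges, where $\varphi(e,f)$ is a power series in the quantum weights with coefficients in $H(\{e^L,f^R\})$. For $e\ne f$, sliding along $s_e$ and $s_f$ identifies the modules for $(e,f)$ and $(f,e)$. Call $\varphi$ \emph{symmetric} if
\[
\varphi(e,f)=\varphi(f,e)\quad\text{for }e\ne f,\qquad \sigma\varphi(e,e)=q\varphi(e,e).
\]
Define operators
\begin{align*}
(T_1\varphi)(e,f)&=\sum_{e'}q^{-\delta_{e'f}}\,t_{ee'}\,\kappa_1\,\varphi(e',f),\\
(T_2\varphi)(e,f)&=p^{\delta_{ef}}\sum_{f'}t_{ff'}\,\kappa_2\,\varphi(e,f'),
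\end{align*}
where the sums are over passages and $\kappa_1,\kappa_2$ are the corresponding steps of particles 1 and 2. Let $\varphi$ be symmetric. We claim that $(T_1+T_2)\varphi$ and $T_2T_1\varphi$ are symmetric. We use repeatedly that $\sigma(\sigma+p)=q(\sigma+p)$.

\emph{The operator $T_1+T_2$.} For $e\ne f$ we have $(T_1\varphi)(e,f)=(T_2\varphi)(f,e)$ term by term. This is clear when $e'\ne f$. When $e'=f$, the moving particle arrives on the left in the first expression and on the right in the second. By $(*)$ the first has an extra factor $\sigma$ in front of $\varphi(f,f)$, and this cancels $q^{-1}$. For $e=f$, rule $(*)$ gives
\[
((T_1+T_2)\varphi)(e,e)=(\sigma+p)\sum_{e'}t_{ee'}\,\kappa_2\,\varphi(e,e'),
\]
on which $\sigma$ acts by $q$.

\emph{The operator $T_2T_1$.} Here particle 2 moves first:
\[
(T_2T_1\varphi)(e,f)=p^{\delta_{ef}}\sum_{e',f'}q^{-\delta_{e'f'}}\,t_{ff'}t_{ee'}\,\kappa_2\kappa_1\,\varphi(e',f').
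\]
There are three cases.

(1) The edges $e$ and $f$ enter different vertices. Then $e'\ne f'$, the two weights commute, and there are no scalar factors. It remains to see that the order of the two steps does not affect the braid. If $e'\ne f$ and $f'\ne e$, the steps take place in disjoint regions. Suppose that $e'=f$; the case $f'=e$ is the same. In one order, $f$ is vacated before the other particle arrives. In the other order, a particle arrives at $f^R$ and then a particle departs from $f^L$. By $(*)$ these two quarter turns cancel, so the braids agree.

(2) The edges are distinct and enter the same vertex $v$, which is then black. We may take $e=e_3$, the left branch, and $f=e_2$. Let $\kappa$ be the untwisted braid that takes both points to $s_{e_1}$. By $(*)$,
\begin{align*}
(T_2T_1\varphi)(e,f)&=q^{-1}t_{v2}t_{v3}\,\kappa\,\varphi(e_1,e_1),\\
(T_2T_1\varphi)(f,e)&=q^{-1}t_{v3}t_{v2}\,\kappa\sigma\,\varphi(e_1,e_1).
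\end{align*}
These are equal by \eqref{qw}.

(3) The edges coincide and enter $v$. On a term with $e'=f'$ the half twist $\sigma$ acts by $q$, since inside $D_v$ it can be moved from the start of the braid to its end. Terms with $e'\ne f'$ occur only if $v$ is white. Let $\kappa$ be the untwisted braid from $s_e$ to $s_{e_2}\cup s_{e_3}$. By $(*)$ and \eqref{qw}, these two terms add up to
\[
p\,(t_{v3}t_{v2}+t_{v2}t_{v3}\sigma^{-1})\,\kappa\,\varphi(e_2,e_3)
=p\,t_{v3}t_{v2}\,(\sigma+p)\,\sigma^{-1}\kappa\,\varphi(e_2,e_3),
\]
on which $\sigma$ again acts by $q$. The claim is proved.

Let $\varphi_0(e,f)$ be the constant braid if both $e$ and $f$ end at sinks, and zero otherwise. This family is symmetric by \eqref{sink}. Hence so is
\[
\psi=\sum_{r\ge0}(T_1+T_2-T_2T_1)^r\varphi_0=(1-T_1)^{-1}(1-T_2)^{-1}\varphi_0.
\]
Let $e$ and $f$ be the edges at the sources $b_i$ and $b_{i'}$. In $\psi(e,f)$, particle 1 walks all the way to a sink, and then particle 2 does so. No scalar factors occur, because no step enters the edge of a source or leaves the edge of a sink. Therefore
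\[
\psi(e,f)=\Theta_{ii'}(1_iM_N\otimes1_{i'}M_N).
\]
The symmetry of $\psi$ at these pairs is the assertion of the theorem.
\end{proof}

\begin{example}
Take a disk with two sources at the bottom and two sinks at the top, both numbered from left to right. The relation for the pair of sources is
\[
M_{11}M_{22}+M_{12}M_{21}\,\sigma=M_{22}M_{11}+M_{21}M_{12}\,\sigma^{-1}.
\]
By \eqref{hecke}, it says that $M_{21}M_{12}=pq\,M_{12}M_{21}$ and $[M_{11},M_{22}]=(p-q)M_{12}M_{21}$. These are relations of the two-parameter quantum matrix algebra.
\end{example}

\subsection{Quantization theorem}
Extend scalars to $\C[[h]]$ by $p=e^{\alpha h}$ and $q=e^{\beta h}$. Put
\[
Y_d=\{u\in V^{\otimes d}:\Rc_cu=u\text{ for }1\le c<d\},\qquad \AA_d=\Hom_{\C[[h]]}(Y_d,\C[[h]]).
\]

\begin{theorem}\label{flat}
The tensor product of multilinear forms makes $\AA=\bigoplus\AA_d$ an associative algebra, which is a flat deformation of $\PP$ with first-order commutator $\{\cdot,\cdot\}_I$. For every perfect network $N$ on $\Sigma$ with source set $I$, the map $F\mapsto F(M_N^{\otimes d})$, $F\in\AA_d$, is an algebra homomorphism $\AA\to\Lambda_N$ that reduces to $M_N^*$ modulo $h$.
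\end{theorem}

\begin{proof}
Write $u\in V^{\otimes d}$ as a sum of components $u_\ii$. By Lemma~\ref{ybe}, $u\in Y_d$ if and only if two conditions hold. First, $\Theta_\ii u_\ii\in H(S)$ does not change when $\ii$ is rearranged. Second, every half twist of neighbouring points at a source acts on this element by $q$.

These half twists define a left action of a tensor product of Iwahori--Hecke algebras, with standard basis $\sigma_w$. The second condition describes the image of the idempotent
\[
\sum_w p^{-\ell(w)}\sigma_w\Big/\sum_w(q/p)^{\ell(w)},
\]
whose denominator is a unit in $\C[[h]]$. By Lemma~\ref{basis}, $Y_d$ is therefore a direct summand of $V^{\otimes d}$. The same description holds modulo $h$, where $\Rc$ is the flip. So $Y_d/hY_d$ is the space of symmetric tensors.

It follows that $\AA_d$ is a quotient and a direct summand of the module of all $d$-linear forms. Hence it is topologically free, and $\AA_d/h\AA_d=\PP_d$. The product descends to $\AA$ because $Y_{d+d'}$ is contained in both $Y_d\otimes V^{\otimes d'}$ and $V^{\otimes d}\otimes Y_{d'}$.

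By Theorem~\ref{qthm}, all coefficients of the series $M_N^{\otimes d}$ lie in $Y_d$. So evaluation at $M_N$ is well defined, and it is clearly multiplicative. The commutator in $\AA$, divided by $h$, induces a Poisson bracket on $\PP$. Since \eqref{qw} quantizes \eqref{wbr}, every $M_N^*$ is Poisson for this bracket. By the uniqueness in Theorem~\ref{main}, it is $\{\cdot,\cdot\}_I$.
\end{proof}

\end{document}
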